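\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\LL{\mathcal{L}}
\newcommand\TT{\mathcal{T}}
\newcommand\DD{\mathfrak{D}}
\newcommand\dd{\mathfrak{d}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\title{Total positivity of the moments of orthogonal polynomials of type \(R_{II}\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Song expressed the moments of orthogonal polynomials of type \(R_{II}\) as sums over lattice paths that may move backward. We prove that every Hankel minor of these moments is a series with nonnegative integer coefficients in the weights of the non-forward steps and the minors of the underlying Jacobi matrix. The same holds with backward steps of arbitrary length, and total positivity of the Jacobi matrix is the exact condition for positivity. We deduce this from a stronger property, in which Schur polynomials are replaced by monomial symmetric polynomials. It strengthens the known theorems even for ordinary orthogonal polynomials, and it contains a case of the Stanley--Stembridge conjecture. The proof realizes Christoffel transforms as cluster mutations and uses the positivity of generalized cluster scattering diagrams. As an application, we represent the functional of Kim and Song by a positive measure.
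\end{abstract}

\maketitle

\section{Introduction}

Monic orthogonal polynomials satisfy a recurrence
\(P_{n+1}(x)=(x-b_n)P_n(x)-\lambda_nP_{n-1}(x)\), whose coefficients form the \emph{Jacobi matrix}
\[
J=\begin{pmatrix} b_0&1&&\\ \lambda_1&b_1&1&\\ &\lambda_2&b_2&\ddots\\ &&\ddots&\ddots\end{pmatrix}.
\]
By the work of Flajolet \cite{Fl} and Viennot \cite{Vi}, their moments \(\mu_n=\LL(x^n)\) count weighted Motzkin paths.

A central application of this model is \emph{coefficientwise Hankel total positivity}, the property that all minors of \((\mu_{i+j})_{i,j\ge0}\) have nonnegative coefficients. It is the combinatorial form of Stieltjes' criterion for a positive measure on \([0,\infty)\). For Stieltjes continued fractions it follows from Viennot's nonintersecting paths. It also holds for Thron continued fractions, and for Motzkin paths whenever all minors of \(J\) have nonnegative coefficients; see P\'etr\'eolle, Sokal and Zhu \cite{PSZ} and also \cite{CLW}. The proofs use a planar network or a totally positive production matrix.

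\medskip

Ismail and Masson \cite{IM} introduced polynomials of type \(R_{II}\), which satisfy
\begin{equation}\label{eq:R2}
P_{n+1}(x)=(x-b_n)P_n(x)-(c_nx^2+a_nx+\lambda_n)P_{n-1}(x),\qquad P_{-1}=0,\quad P_0=1.
\end{equation}
The case \(c_n=0\) is type \(R_I\), whose path model is due to Kim and Stanton \cite{KSt}. Kim and Song \cite{KS} obtained a model for \eqref{eq:R2} by adding to Motzkin paths the steps \((0,-1)\) and \((-1,-1)\), with weights \(a_n\) and \(c_n\). They evaluated the Hankel determinants when the recurrence coefficients are constant.

In this paper we determine when these moments are coefficientwise Hankel totally positive. The two standard methods do not apply. The steps \((-1,-1)\) and \((1,-1)\) cross, so the network is not planar, and the production matrix, which consists of the dual coefficients of \cite{KS}, has negative minors (Remark~\ref{rem:production}).

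Our main result, Theorem~\ref{thm:main}, says that total positivity nevertheless survives:
\begin{quote}
\emph{Every minor of \((\mu_{i+j})\) is a series with nonnegative integer coefficients in the \(a_n\), the \(c_n\), and the minors of \(J\).}
\end{quote}
The theorem also allows all steps \((j,\delta)\) with \(j\le0\) and \(|\delta|\le1\), with independent weights at every height. These correspond to recurrence coefficients of arbitrary degree; see \cite{Ya} for recurrences of this kind. The hypothesis on \(J\) is necessary (Proposition~\ref{prop:sharp}).

We prove more. Hankel minors are averages of products of two Schur polynomials against the squared Vandermonde determinant. We show that the average of every \emph{monomial} symmetric polynomial is positive in the same sense. In two variables, this is the positivity of
\begin{equation}\label{eq:convex}
\mu_{r+2}\mu_s-2\mu_{r+1}\mu_{s+1}+\mu_r\mu_{s+2},
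\end{equation}
which is a difference of two Hankel minors. As far as we know, monomial positivity is new even for Stieltjes continued fractions. A special case is the Stanley--Stembridge conjecture, now a theorem of Hikita \cite{Hi}, for the graphs obtained from paths by replacing vertices with cliques (Remark~\ref{rem:SS}).

\medskip

The proof factors each recurrence coefficient into linear factors and absorbs these, one at a time, into a Stieltjes continued fraction. Each absorption is a sequence of cluster mutations, so the Hankel determinants become cluster monomials. Positivity for ordinary cluster algebras would give positivity in the parameters of the linear factors. We need positivity in their elementary symmetric polynomials, and we derive it from a theorem of Burcroff, Lee and Mou \cite{BLM}.

Several ingredients come from earlier work. Hankel determinants appear as cluster variables in \cite{DK,GSV}. The absorption of a linear factor is the discrete-time Volterra chain \cite{SZ}. The vertices that we attach for linear factors are modeled on the flavor nodes of BPS quivers \cite{ACC}. Our contribution is a seed that carries such vertices at all levels of the fraction at once, together with the passage to elementary symmetric polynomials and to minors of \(J\). We claim no priority for the general idea that theta functions bear on \(e\)-positivity.

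\medskip

The paper is organized as follows. Section~\ref{sec:pre} contains definitions and the results that we quote. In Section~\ref{sec:main} we state the main theorem and reduce it to finite continued fractions. In Section~\ref{sec:twins} we prove a positivity property of seeds with twin vectors, and in Section~\ref{sec:mutation} we use it to complete the proof. Section~\ref{sec:app} gives the converse, the positive measure, and further consequences.

\section{Preliminaries}\label{sec:pre}

We write \(\NN=\{0,1,2,\dots\}\) and \([a]_+=\max(a,0)\). A real matrix is \emph{totally positive} if all its minors are nonnegative.

\subsection{Paths and moments}

\begin{definition}\label{def:path}
A \emph{skip-free path} is a finite sequence of points of \(\ZZ\times\NN\) with steps \((j,\delta)\), where \(j\le1\) and \(\delta\in\{-1,0,1\}\). The \emph{forward steps} \((1,1)\), \((1,0)\), \((1,-1)\) starting at height \(h\) have weights \(1\), \(b_h\), \(\lambda_h\). Any other step \((j,\delta)\) starting at height \(h\) has weight \(w_{h,j,\delta}\). The weight of a path is the product of the weights of its steps.

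For \(n\ge0\), let \(\mu_{n,r,s}\) be the sum of the weights of the paths from \((0,r)\) to \((n,s)\). We put \(\mu_n=\mu_{n,0,0}\) and \(\LL(x^n)=\mu_n\).
\end{definition}

All weights are indeterminates unless stated otherwise. Once the non-forward steps of a path with given endpoints are fixed, so is the number of its forward steps. Hence \(\mu_{n,r,s}\) is a power series in \(w=(w_{h,j,\delta})\) with coefficients in \(\ZZ[b,\lambda]\).

The \emph{\(R_{II}\) case} is the specialization \(w_{h,0,-1}=a_h\), \(w_{h,-1,-1}=c_h\), with all other \(w\) equal to zero. In this case put
\[
d_s(x)=\prod_{h=1}^s(c_hx^2+a_hx+\lambda_h),\qquad Q_s(x)=P_s(x)/d_s(x).
\]
For polynomials of type \(R_{II}\), Kim and Song \cite{KS} extend \(\LL\) to the span of the \(x^nQ_s\) in such a way that \(\LL(x^nP_rQ_s)=\mu_{n,r,s}\).

Let \(D_{i,j}\) be the principal minor of \(J\) on the rows \(i,\dots,j\), with \(D_{i,i-1}=1\). Every nonzero minor of a tridiagonal matrix is a product of off-diagonal entries and contiguous principal minors. So the minors of \(J\) generate the semiring
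\[
\TT=\NN[\lambda_h,\ D_{i,j}: h\ge1,\ 0\le i\le j]\subset\ZZ[b,\lambda].
\]
It contains \(b_h=D_{h,h}\). We write \(\TT[[w]]\) for the power series in \(w\) with coefficients in \(\TT\).

We identify a sequence \(\sigma=(\sigma_n)_{n\ge0}\) with the series \(\sum\sigma_nz^n\), and put \(H_n(\sigma)=\det(\sigma_{i+j})_{i,j=0}^{n-1}\). The \emph{Christoffel transform} of \(\sigma\) by a polynomial \(t(x)=\sum t_jx^j\) is
\[
(t\cdot\sigma)_n=\sum_jt_j\sigma_{n+j},\qquad\text{that is,}\qquad t\cdot\sigma=[t(1/z)\sigma(z)]_{\ge0}.
\]
Here and below, a subscript on a bracket selects powers of \(z\). For the Stieltjes continued fraction
\[
S(\alpha_0,\dots,\alpha_K)=\alpha_0/(1-\alpha_1z/(1-\cdots/(1-\alpha_Kz)\cdots))
\]
with \(K\ge2n-2\), we have the classical formula \cite{Vi}
\begin{equation}\label{eq:HS}
H_n(S(\alpha_0,\dots,\alpha_K))=\alpha_0^n\prod_{i=1}^{n-1}(\alpha_{2i-1}\alpha_{2i})^{n-i}.
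\end{equation}

\subsection{Cluster algebras}

We use cluster algebras of geometric type with a skew-symmetric exchange matrix \(B\), in the conventions of \cite{FZ4}. A cluster is denoted by \((A_i)_{i\in I}\), and \(\hat y_j\) is \(\prod_iA_i^{B_{ij}}\) times the \(j\)th coefficient. The symbol \(\doteq\) means equality up to a Laurent monomial in the frozen variables. A cluster monomial \(M\) with \(g\)-vector \(g\) and \(F\)-polynomial \(F\) satisfies the separation formula \cite[Corollary 6.3]{FZ4}
\begin{equation}\label{eq:sep}
M\doteq A^gF(\hat y).
\end{equation}

\begin{theorem}\label{thm:proper}\cite{CKLP}
If a cluster monomial is not a monomial in a given cluster, then every term of its Laurent expansion in that cluster has a negative exponent in some mutable variable.
\end{theorem}

We also need scattering diagrams, for which we refer to \cite{GHKK}. Take as coefficient ring a polynomial ring over \(\QQ\) whose generators have nonzero degrees in \(\NN^I\). For \(p\) of degree \(n\), put \(\hat p=pA^{Bn}\). A \emph{wall} with primitive normal \(n\in\NN^I\) is a pair \((\dd,\varphi)\). Here \(\dd\subset n^\perp\) is a rational convex polyhedral cone of codimension one in \(\RR^I\), and \(\varphi=1+\sum_{k\ge1}\hat p_k\) with \(\deg p_k=kn\). Crossing the wall acts by \(A^m\mapsto A^m\varphi^{\pm n\cdot m}\). The wall is \emph{incoming} if \(Bn\in\dd\). All statements are understood modulo terms of large degree, so that only finitely many walls are present.

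\begin{theorem}\label{thm:GHKK}\cite[Theorems 1.21, 3.5, 4.9 and the proof of Proposition 6.4]{GHKK}
Let initial walls be given whose supports are coordinate hyperplanes.
\begin{enumerate}
\item Up to equivalence, there is a unique consistent diagram obtained by adding walls that are not incoming.
\item For \(g\in\ZZ^I\) and generic \(Q\in\RR^I\), this diagram has a theta function \(\vartheta_{g,Q}=A^g(1+\sum_{n\ne0}\hat p_n)\), with \(\deg p_n=n\). Each \(p_n\) is a sum, over broken lines, of products of coefficients of positive powers of wall functions. The path-ordered product from \(Q\) to \(Q'\) sends \(\vartheta_{g,Q}\) to \(\vartheta_{g,Q'}\).
\item If \(n\ne0\) and \(Q\) is sufficiently close to \(g+Bn\), then \(p_n=0\).
\item Suppose that the coefficient ring is \(\QQ[y_i:i\in I]\), with \(\deg y_i\) the \(i\)th unit vector, and that the initial functions are \(1+\hat y_i\). If a cluster monomial has \(g\)-vector \(g\) and \(F\)-polynomial \(F\), then \(\vartheta_{g,Q}=A^gF(\hat y)\) for \(Q\) in the positive orthant.
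\end{enumerate}
\end{theorem}

The next theorem is the positivity of generalized cluster scattering diagrams of arbitrary rank.

\begin{theorem}\label{thm:BLM}\cite{BLM}
Suppose that the initial function on the \(i\)th coordinate hyperplane is \(1+\hat p_{i,1}+\dots+\hat p_{i,d_i}\), where the \(p_{i,k}\) are indeterminates and \(\deg p_{i,k}\) is \(k\) times the \(i\)th unit vector. Then the consistent diagram can be chosen so that all wall functions have coefficients in \(\NN[p_{i,k}]\). Consequently, so do all theta functions.
\end{theorem}

\section{A positivity theorem for moments}\label{sec:main}

Let \(\nu=(\nu_1\ge\dots\ge\nu_n\ge0)\), let \(m_\nu(x_1,\dots,x_n)\) be the monomial symmetric polynomial, and let \(\Delta=\prod_{i<j}(x_j-x_i)\). We define
\[
M_\nu=\frac1{n!}\,\LL^{\otimes n}(m_\nu\Delta^2),
\]
where \(\LL\) is applied in each variable. Expanding two determinants gives Andr\'eief's identity
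\begin{equation}\label{eq:And}
\det\bigl(\LL(f_ig_j)\bigr)_{i,j=1}^n=\frac1{n!}\,\LL^{\otimes n}\bigl(\det(f_i(x_k))\det(g_j(x_k))\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:gen}
H_n(t\cdot\mu)=\sum_\nu t_{\nu_1}\cdots t_{\nu_n}M_\nu.
\end{equation}

\begin{theorem}\label{thm:main}
For the moments of skip-free paths, \(M_\nu\in\TT[[w]]\) for all \(n\) and \(\nu\). Every minor of \((\mu_{i+j})_{i,j\ge0}\) also belongs to \(\TT[[w]]\).
\end{theorem}

For example, when \(w=0\) we have
\[
M_{(3,1)}=\lambda_1\bigl((b_0^2+b_1^2+2\lambda_1+2\lambda_2)D_{0,1}+b_0b_2\lambda_2\bigr).
\]

We deduce the theorem from a statement about polynomials. Fix \(m\ge0\) and \(d\ge3\), and let \(\kappa_h(x)=\sum_{j=1}^d\kappa_{h,j}x^{j-1}\), for \(0\le h\le m\), have indeterminate coefficients. Define power series by \(G_{m+1}=0\) and
\begin{equation}\label{eq:G}
G_h=\frac1{1-b_hz-\lambda_{h+1}z^2G_{h+1}-z\,(\kappa_{h+1}\cdot G_{h+1})}.
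\end{equation}

\begin{proposition}\label{prop:finite}
The determinant \(H_n(\kappa_0\cdot G_0)\) is a polynomial in the \(\kappa_{h,j}\) with coefficients in \(\TT\).
\end{proposition}

This proposition is proved in Section~\ref{sec:mutation}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:And}, a Hankel minor equals \(\LL^{\otimes n}(ss'\Delta^2)/n!\) for two Schur polynomials \(s,s'\). Since \(ss'\) is an \(\NN\)-combination of the \(m_\nu\), the second assertion follows from the first.

A given coefficient of \(M_\nu\) involves finitely many paths. We may therefore keep finitely many variables \(w\), work modulo a large power of the ideal that they generate, and allow only heights at most \(m\).

Let \(F_h(z)\) count the paths from height \(h\) to height \(h\) that never go below it, with \(z\) marking horizontal displacement. This is a Laurent series, and \(F_{m+1}=0\). Cutting at the visits to height \(h\) gives
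\[
F_h=\frac1{1-E_h},\qquad E_h=b_hz+\sum_{j\le0}w_{h,j,0}z^j+q_{h+1}F_{h+1},
\]
where
\[
q_h=\Bigl(z+\sum_{j\le0}w_{h-1,j,1}z^j\Bigr)\Bigl(\lambda_hz+\sum_{j\le0}w_{h,j,-1}z^j\Bigr).
\]

We now apply the Wiener--Hopf factorization. Let \(U_h\) count those paths of \(F_h\) whose displacement is nonpositive at every visit to height \(h\). In our truncation, \(U_h\) is a polynomial in \(1/z\) with coefficients in \(\NN[b,\lambda,w]\). Let \(\gamma_h\) be its constant term. We have \(U_h=1+[U_hE_h]_{\le0}\), and hence
\[
F_h=U_h\widetilde G_h,\qquad \widetilde G_h=\frac1{1-[U_hE_h]_{>0}}.
\]
For \(h\ge1\), write
\[
U_{h-1}U_hq_h=\gamma_{h-1}\gamma_h\lambda_hz^2+z\,\tilde\kappa_h(1/z).
\]
Then \(\tilde\kappa_h\) is a polynomial with coefficients in \(\NN[b,\lambda,w]\), and
\[
[U_hE_h]_{>0}=\gamma_hb_hz+\gamma_h\gamma_{h+1}\lambda_{h+1}z^2\widetilde G_{h+1}+z\,(\tilde\kappa_{h+1}\cdot\widetilde G_{h+1}).
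\]
Moreover, \(t\cdot\mu=\tilde\kappa_0\cdot\widetilde G_0\), where \(\tilde\kappa_0(1/z)=t(1/z)U_0\).

Thus, for large \(d\), the determinant \(H_n(t\cdot\mu)\) is obtained from \(H_n(\kappa_0\cdot G_0)\) by the substitution
\[
b_h\mapsto\gamma_hb_h,\qquad \lambda_h\mapsto\gamma_{h-1}\gamma_h\lambda_h,\qquad \kappa_h\mapsto\tilde\kappa_h.
\]
It sends \(D_{i,j}\) to \(\gamma_i\cdots\gamma_jD_{i,j}\), so it maps \(\TT\) into \(\TT[[w]]\). The theorem follows from Proposition~\ref{prop:finite} and \eqref{eq:gen}.
\end{proof}

\section{Seeds with twin vectors}\label{sec:twins}

In this section we show that certain cluster monomials are positive in elementary symmetric polynomials \(e_k\).

\begin{lemma}\label{lem:fold}
Suppose that \(I\) is partitioned into classes and that \(B_{ij}\) depends only on the classes of \(i\) and \(j\). If the \(g\)-vector of a cluster monomial is constant on each class, then its \(F\)-polynomial is a polynomial with coefficients in \(\NN\) in the \(e_k(y_i:i\in C)\), where \(C\) runs over the classes.
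\end{lemma}

\begin{proof}
Let \(\bar I\) be the set of classes and \(\bar B\) the induced matrix. Identify \(\RR^{\bar I}\) with the subspace \(V\subset\RR^I\) of vectors that are constant on classes. Let \(\pi:\NN^I\to\NN^{\bar I}\) sum the coordinates in each class. Then
\begin{equation}\label{eq:fold}
Bn=\bar B\pi(n)\in V,\qquad n\cdot v=\pi(n)\cdot v\quad(v\in V).
\end{equation}
Let \(\DD\) be the diagram of Theorem~\ref{thm:GHKK}(4). None of its walls contains \(V\). Let \(\bar\DD\) be the diagram of Theorem~\ref{thm:BLM} for \(\bar B\), specialized by \(p_{C,k}=e_k(y_i:i\in C)\). Its initial functions are \(\prod_{i\in C}(1+\hat y_i)\). Both diagrams act on the series in the monomials \(y^nA^v\) with \(v\in V\).

We claim that they have the same path-ordered products between generic points of \(V\). Fix an order of truncation and a generic \(\omega\in\RR^I\). If a wall \((\dd,\varphi)\) of \(\DD\) meets \(\omega+V\), the intersection is a polyhedron with recession cone \(\dd\cap V\). Keep those walls meeting \(\omega+V\) for which this cone has codimension one in \(V\). If such a wall has normal \(n\), write \(\pi(n)=kn_0\) with \(n_0\) primitive, and replace the wall by \((\dd\cap V,\varphi^k)\) with normal \(n_0\). This gives a diagram \(\DD'\) in \(V\).

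By \eqref{eq:fold}, the replacement preserves the action of each wall, and walls with parallel \(\pi(n)\) commute. So the product for \(\DD'\) along a generic path \(\Gamma\) in \(V\) equals the product for \(\DD\) along \(\omega+T\Gamma\), for large \(T\). It follows that \(\DD'\) is consistent and has the same products as \(\DD\). By \eqref{eq:fold} again, an incoming wall of \(\DD'\) comes from an incoming, hence initial, wall of \(\DD\). Theorem~\ref{thm:GHKK}(1) shows that \(\DD'\) is equivalent to \(\bar\DD\), which proves the claim.

Now let \(g\in V\) be the given \(g\)-vector. Consider the difference of the theta functions of \(\DD\) and \(\bar\DD\) with exponent \(g\), at a generic point \(Q\in V\). By the claim, this difference is transported by path-ordered products as \(Q\) varies. Its terms of lowest total degree in \(y\) are therefore independent of \(Q\). Suppose that \(y^nA^{g+Bn}\) occurs among them. Then \(n\ne0\), and we may take \(Q\) close to \(g+Bn\in V\). By Theorem~\ref{thm:GHKK}(3), this monomial occurs in neither theta function, a contradiction.

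The two theta functions are thus equal. The lemma follows from Theorem~\ref{thm:GHKK}(4) and Theorem~\ref{thm:BLM}.
\end{proof}

We use this lemma in the following standard lattice notation. Let \(L\) be a lattice with an integral skew-symmetric form \(\pair\cdot\cdot\). A \emph{seed} consists of vectors \((f_i)_{i\in I}\) in \(L\) and a \emph{chart} \(v\mapsto X^v\), which identifies \(L\) with the Laurent monomials in some algebraically independent elements of a field. \emph{Mutation at \(f_k\)} produces the seed
\begin{equation}\label{eq:mut}
f_k'=-f_k,\qquad f_i'=f_i+[\pair{f_k}{f_i}]_+f_k\quad(i\ne k),\qquad X'^{\,v}=X^v(1+X^{f_k})^{-\pair{f_k}v}.
\end{equation}
Mutating twice at the same index gives back the seed, up to the isometry \(v\mapsto v+\pair{f_k}vf_k\).

A \emph{global monomial} is a function that equals \(X^v\) in some seed of the mutation class, with \(\pair{f_i}v\ge0\) for all vectors \(f_i\) of that seed. Two vectors of a seed are \emph{twins} if their difference lies in the radical of the form. A cluster with exchange matrix \(B_{ij}=\pair{f_i}{f_j}\) \emph{matches} the seed if
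\[
X^{f_j}=\hat y_j\quad(j\in I),\qquad X^v\doteq\prod_iA_i^{\pair{f_i}v}\quad(v\in L).
\]

\begin{lemma}\label{lem:match}
Matching is preserved by mutation.
\end{lemma}

\begin{proof}
Under \eqref{eq:mut}, the matrix \(\pair{f_i}{f_j}\) undergoes matrix mutation. Also \(X'^{f'_k}=\hat y_k^{-1}\) and \(X'^{f'_j}=\hat y_j\hat y_k^{[B_{kj}]_+}(1+\hat y_k)^{-B_{kj}}\) for \(j\ne k\). This is the mutation rule for \(\hat y\) \cite[Proposition 3.9]{FZ4}. The second condition follows by substituting the exchange relation \(A_kA_k'\doteq(1+\hat y_k)\prod_iA_i^{[B_{ki}]_+}\).
\end{proof}

\begin{proposition}\label{prop:twins}
Partition the vectors of a seed into classes of twins. Every global monomial can be written as \(X^u\Phi\), where \(u\in L\) and \(\Phi\) is a polynomial with coefficients in \(\NN\) in the \(e_k(X^{f_i}:i\in C)\), with \(C\) running over the classes.
\end{proposition}

\begin{proof}
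Introduce frozen variables whose Laurent monomials \(\zeta^v\) are indexed by \(v\in L\), and take the cluster algebra with coefficients \(\zeta^{f_j}\). The embedding \(X^v=\zeta^v\prod_iA_i^{\pair{f_i}v}\) makes its initial cluster match our seed. By Lemma~\ref{lem:match} and \eqref{eq:sep}, a global monomial equals \(\zeta^uA^gF(\hat y)\), where \(u\in L\), and \(g\) and \(F\) belong to a cluster monomial.

The monomial \(\zeta^uA^g\) then lies in the field generated by the \(X^v\), so it equals \(X^u\). Hence \(g_i=\pair{f_i}u\), which is constant on classes. Now apply Lemma~\ref{lem:fold}.
\end{proof}

\section{Christoffel transforms as mutations}\label{sec:mutation}

We prove Proposition~\ref{prop:finite} in three steps. We first rewrite \eqref{eq:G} as a Stieltjes continued fraction with Christoffel transforms inserted. We then show that its Hankel determinants are global monomials. Finally, we change charts to bring in the minors of \(J\).

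\subsection{Decorated Stieltjes fractions}

Put \(R=(m+1)d\), choose \(N\ge n\) with \(2N>2m+R\), and put \(K=2N\). We lengthen the fraction \eqref{eq:G} by starting from \(G_N=0\), with \(\kappa_h=0\) for \(h>m\). It suffices to treat this longer fraction. Indeed, setting \(b_h=\lambda_h=0\) for \(h>m\) recovers the original one and maps \(\TT\) into itself.

Introduce indeterminates \(\alpha_0,\dots,\alpha_K\), and set
\begin{equation}\label{eq:param}
b_h=\alpha_{2h+1}+\alpha_{2h+2},\qquad \lambda_h=\alpha_{2h}\alpha_{2h+1}\qquad(0\le h<N),
\end{equation}
where \(\lambda_0\) is auxiliary. These elements are algebraically independent. Introduce also indeterminates \(y_1,\dots,y_R\), and give \(y_j\) the \emph{level} \(\ell(j)=2h\) if \(hd<j\le(h+1)d\). Let
\[
\Lambda_k(x)=\prod_{\ell(j)=k}(1+y_jx),
\]
which is \(1\) if \(k\) is odd or \(k>2m\). We set
\begin{equation}\label{eq:kappa}
\kappa_{h,i}=\lambda_h\,e_i(y_j:\ell(j)=2h),\qquad\text{so that}\qquad \Lambda_{2h}=1+x\kappa_h(x)/\lambda_h.
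\end{equation}
The \(\kappa_{h,i}\) with \(h\le m\) are algebraically independent over \(\QQ(\alpha)\). Define
\begin{equation}\label{eq:sigma}
\sigma^{(K)}=\alpha_K,\qquad \sigma^{(k)}=\alpha_k\,\Lambda_k\cdot\frac1{1-z\sigma^{(k+1)}}\qquad(0\le k<K).
\end{equation}

\begin{lemma}\label{lem:contract}
For \(0\le h<N\), we have \(\sigma^{(2h)}=\alpha_{2h}+\lambda_hzG_h+\kappa_h\cdot G_h\). In particular, \(H_n(\kappa_0\cdot G_0)\) is the part of \(H_n(\sigma^{(0)})\) of degree \(n\) in the coefficients of \(\kappa_0\).
\end{lemma}

\begin{proof}
We use descending induction on \(h\). The formula for \(h+1\), or \(\sigma^{(K)}=\alpha_K\) when \(h=N-1\), gives \(G_h=1/(1-\alpha_{2h+1}z-z\sigma^{(2h+2)})\). Therefore
\[
\frac1{1-z\sigma^{(2h+1)}}=\frac{1-z\sigma^{(2h+2)}}{1-\alpha_{2h+1}z-z\sigma^{(2h+2)}}=1+\alpha_{2h+1}zG_h.
\]
The Christoffel transform of this series by \(x\) is \(\alpha_{2h+1}G_h\). The formula for \(h\) now follows from \eqref{eq:kappa}.
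\end{proof}

Let \(T_p(y)\) be the operation that multiplies \(\alpha_{p-1}\) by \(1+y\alpha_p\) and, if \(p<K\), divides \(\alpha_{p+1}\) by \(1+y\alpha_p\). The next lemma is a form of the discrete-time Volterra chain \cite{SZ}. We include a proof.

\begin{lemma}\label{lem:Volterra}
Let \(\alpha'\) be obtained from \(\alpha\) by applying \(T_1(y),\dots,T_K(y)\) in this order, each to the current values. Then
\((1+yx)\cdot S(\alpha_0,\dots,\alpha_K)=S(\alpha'_0,\dots,\alpha'_K)\).
\end{lemma}

\begin{proof}
Define \(\beta_0=\beta_{K+1}=0\), \(r_k=1+y\beta_k\), and \(\beta_k=\alpha_k/r_{k-1}\) for \(1\le k\le K\). Then \(\alpha'_0=\alpha_0r_1\) and \(\alpha'_k=\beta_kr_{k+1}\) for \(k\ge1\). Let \(S_k=S(1,\alpha_{k+1},\dots,\alpha_K)\), with \(S_K=S_{K+1}=1\), so that
\begin{equation}\label{eq:tail}
\beta_{k+1}zS_kS_{k+1}=(S_k-1)/r_k\qquad(0\le k\le K).
\end{equation}
Put \(W_k=(1+y\beta_kS_k)/r_k\) and \(S'_k=S_kW_{k+1}/W_k\). For \(k<K\), two uses of \eqref{eq:tail} give
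\[
W_k+\beta_{k+1}zS_kS_{k+1}(1+y\beta_{k+2}S_{k+2})=S_k+\frac{y\beta_{k+1}S_k(S_{k+1}-1)}{r_{k+1}}=S_kW_{k+1}.
\]
After division by \(W_k\), this reads \(1+\alpha'_{k+1}zS'_kS'_{k+1}=S'_k\). Since \(S'_K=1\), we conclude that
\[
S(\alpha'_0,\dots,\alpha'_K)=\alpha'_0S'_0=\alpha_0S_0(1+y\alpha_1S_1)=\alpha_0\bigl(S_0+y(S_0-1)/z\bigr).\qedhere
\]
\end{proof}

\subsection{The mutation sequence}

Let \(L\) have basis \(\xi_0,\dots,\xi_K,\eta_1,\dots,\eta_R\), and let \(L_0\) be the span of the \(\xi_k\). Put \(\pair{\xi_k}{\xi_{k+1}}=-\pair{\xi_{k+1}}{\xi_k}=1\), and let all other pairings of basis vectors be zero. If \(v_k\) is the coefficient of \(\xi_k\) in \(v\), with \(v_{K+1}=0\), then
\begin{equation}\label{eq:pair}
\pair{\xi_p}v=v_{p+1}-v_{p-1}\qquad(1\le p\le K).
\end{equation}
Write \(\chi_k=\xi_{k+1}-\xi_k\).

For \(0\le s\le R\), we define a family \(\Sigma_s\) of vectors. It describes the stage at which \(y_1,\dots,y_s\) have not yet been absorbed. Let \(I_k=\{j\le s:\ell(j)\ge k\}\). The family consists of
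\begin{itemize}
\item \(\xi_{\ell(j)+1}+\eta_j\) for \(j\le s\), and \(-\xi_K-\eta_j\) for \(j>s\);
\item \(\chi_k\), for each \(1\le k<K\) such that \(k\) is odd or \(I_k=\emptyset\);
\item for each remaining \(1\le k<K\), the vector
\[
Z_k=-(\xi_k+\xi_{k+1}+\dots+\xi_{k+|I_k|-1})-\sum_{j\in I_k}\eta_j.
\]
\end{itemize}
The indices in \(Z_k\) are less than \(K\) by the choice of \(N\).

\begin{lemma}\label{lem:sweep}
Let \(s\ge1\) and \(\ell=\ell(s)\). Starting from \(\Sigma_s\), one can mutate successively at the vectors \(\xi_p+\eta_s\) for \(p=\ell+1,\dots,K\). The resulting family is \(\Sigma_{s-1}\), up to relabeling.
\end{lemma}

\begin{proof}
Write \(\eta=\eta_s\). By \eqref{eq:mut} and \eqref{eq:pair}, step \(p\) negates \(\xi_p+\eta\) and adds \([v_{p+1}-v_{p-1}]_+(\xi_p+\eta)\) to every other vector \(v\). We follow each kind of vector.

\smallskip\noindent\textbf{Case 1: \(\xi_{\ell+1}+\eta\) and \(\chi_{\ell+1},\dots,\chi_{K-1}\).}
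All of these belong to \(\Sigma_s\). By induction on \(p\), after step \(p<K\) they have become
\[
\chi_{\ell+1},\dots,\chi_{p-1},\quad -\xi_p-\eta,\quad \xi_{p+1}+\eta,\quad \chi_{p+1},\dots,\chi_{K-1}.
\]
Indeed, the only vectors in this list that pair positively with \(\xi_{p+1}\) are \(-\xi_p-\eta\) and \(\chi_{p+1}\). In step \(p+1\) they become \(\chi_p\) and \(\xi_{p+2}+\eta\). So each mutation is available, and at the end we have \(\chi_{\ell+1},\dots,\chi_{K-1}\) and \(-\xi_K-\eta\).

\smallskip\noindent\textbf{Case 2: \(\chi_k\) with \(k<\ell\), \(\xi_{\ell(j)+1}+\eta_j\) with \(j<s\), and \(-\xi_K-\eta_j\) with \(j>s\).}
These satisfy \(v_{p+1}\le v_{p-1}\) for all \(p>\ell\), so they do not change. Note that \(\chi_\ell\) is not in \(\Sigma_s\).

\smallskip\noindent\textbf{Case 3: \(Z_k\) with \(|I_k|\ge2\).}
Here \(k\le\ell\). Let \(q=k+|I_k|-1\). If \(k=\ell\), then \(q>\ell\). If \(k<\ell\), then \(|I_k|\ge d(\ell-k)/2+1\), and again \(q>\ell\) because \(d\ge3\). The pairing is \(0\) for \(\ell<p<q\) and \(1\) for \(p=q\). Step \(q\) therefore removes the terms \(-\xi_q\) and \(-\eta\), and all later pairings are \(0\). The result is the vector \(Z_k\) of \(\Sigma_{s-1}\).

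\smallskip\noindent\textbf{Case 4: \(Z_k\) with \(|I_k|=1\).}
Then \(k=\ell\) and \(Z_k=-\xi_\ell-\eta\). The first step turns it into \(\chi_\ell\), which does not change afterward.
\end{proof}

We make \(\Sigma_R\) a seed with the chart \(X^{\xi_k}=\alpha_k\), \(X^{\eta_j}=y_j\).

\begin{lemma}\label{lem:global}
The determinant \(H_n(\sigma^{(0)})\) is a global monomial.
\end{lemma}

\begin{proof}
By \eqref{eq:mut}, mutation at \(\xi_p+\eta_s\) fixes all \(y_j\) and acts on \((X^{\xi_0},\dots,X^{\xi_K})\) as \(T_p(y_s)\). Apply Lemma~\ref{lem:sweep} for \(s=R,R-1,\dots,1\). At stage \(s\), no linear factor remains in \eqref{eq:sigma} at a level greater than \(\ell(s)\). By Lemma~\ref{lem:Volterra}, applied to the tail starting at level \(\ell(s)\), the mutations absorb the factor \(1+y_sx\). Hence, in the final seed \(\Sigma_0\),
\[
\sigma^{(0)}=S(X^{\xi_0},\dots,X^{\xi_K}).
\]
By \eqref{eq:HS}, we have \(H_n(\sigma^{(0)})=X^v\) in this seed, where
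\[
v=n\xi_0+\sum_{i=1}^{n-1}(n-i)(\xi_{2i-1}+\xi_{2i}).
\]
By \eqref{eq:pair}, \(\pair{\xi_p}v\) is \(-1\) for \(1\le p<2n\) and \(0\) for \(p\ge2n\). Thus \(\pair{\chi_k}v\ge0\) for \(1\le k<K\), and \(\pair{-\xi_K-\eta_j}v=0\). These are all the vectors of \(\Sigma_0\).
\end{proof}

\subsection{Minors of the Jacobi matrix}

The vectors \(\chi_1,\chi_3,\dots,\chi_{K-1}\) of \(\Sigma_R\) form a seed of type \(A_N\) in \(L_0\). We now identify its cluster variables.

Put \(p_{-1}=1\) and \(p_h=\alpha_0\alpha_2\cdots\alpha_{2h}\) for \(0\le h\le N\). Then \(p_{h+1}=b_hp_h-\lambda_hp_{h-1}\). Define plane vectors by
\[
V_*=(0,-1),\qquad V_{-1}=(1,0),\qquad V_0=(p_0,1),\qquad V_{h+1}=b_hV_h-\lambda_hV_{h-1}.
\]
The recurrence gives
\[
\det(V_*,V_h)=p_h,\qquad \det(V_{i-1},V_{j+1})=\lambda_0\cdots\lambda_{i-1}D_{i,j}\quad(j\ge i-1).
\]
These determinants satisfy the Ptolemy relations of the polygon with vertices \(*,-1,0,\dots,N\). They are therefore the variables of a cluster algebra of type \(A_N\), whose clusters are the triangulations of this polygon \cite{FZ2}. The frozen Laurent monomials are the Laurent monomials in \(\lambda_0,\dots,\lambda_{N-1},p_N\).

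The triangulation by the diagonals at \(*\) has cluster \((p_0,\dots,p_{N-1})\), and
\[
\hat y_h=\frac{p_{h+1}}{\lambda_hp_{h-1}}=X^{\chi_{2h+1}}.
\]
The exponent vectors of \(p_0,\dots,p_N,\lambda_0,\dots,\lambda_{N-1}\) form a basis of \(L_0\). By \eqref{eq:pair}, \(\chi_{2h+1}\) pairs to \(1\) with the exponent vector of \(p_h\) and to \(0\) with the others. So this cluster matches the seed \((\chi_1,\chi_3,\dots,\chi_{K-1})\).

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Fix a triangulation \(T\). Mutate \(\Sigma_R\), only at the indices of \(\chi_1,\chi_3,\dots,\chi_{K-1}\), along a sequence of flips leading to \(T\). By Lemma~\ref{lem:match}, in the new chart every \(X^v\) with \(v\in L_0\) is a Laurent monomial in the variables of \(T\), including the frozen ones.

These mutations change each vector by an element of \(L_0\), and they change twins by the same element. Thus the vectors \(\xi_{2h+1}+\eta_j\) with \(\ell(j)=2h\) become \(u_h+\eta_j\) for a common \(u_h\in L_0\). We take them as one class of twins. By \eqref{eq:kappa}, the elementary symmetric polynomials of this class are
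\[
X^{iu_h}\kappa_{h,i}/\lambda_h\qquad(1\le i\le d).
\]
Every other vector \(f\) is taken as a class by itself. Its coefficient of \(\eta_j\) depends only on \(\ell(j)\). Hence \(X^f\) is a Laurent monomial in the variables of \(T\) and the \(\kappa_{h,d}\).

By Lemma~\ref{lem:global} and Proposition~\ref{prop:twins}, \(H_n(\sigma^{(0)})=X^u\Phi\). Both \(H_n(\sigma^{(0)})\) and \(\Phi\) are nonzero and symmetric in the \(y_j\) of each level. So \(X^u\) is symmetric too, and it is also a Laurent monomial in the variables of \(T\) and the \(\kappa_{h,d}\). Therefore \(H_n(\sigma^{(0)})\) is a Laurent polynomial with coefficients in \(\NN\) in the variables of \(T\) and the \(\kappa_{h,i}\).

Let \(C\in\ZZ[b,\lambda]\) be the coefficient of a monomial in the \(\kappa_{h,i}\) in \(H_n(\kappa_0\cdot G_0)\). By Lemma~\ref{lem:contract}, we have shown that \(C\) has a nonnegative Laurent expansion in every triangulation. It remains to deduce that \(C\in\TT\).

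Associate \(D_{i,j}\) with the diagonal \((i-1,j+1)\). For two crossing diagonals, the Ptolemy relation is
\[
D_{i,k}D_{j,l}=D_{i,l}D_{j,k}+\lambda_j\cdots\lambda_{k+1}D_{i,j-2}D_{k+2,l}\qquad(i<j\le k+1\le l).
\]
Applying it to a monomial lowers the number of crossings. Since \(b_h=D_{h,h}\), we can write
\[
C=\sum_MC_M(\lambda)\,M,\qquad C_M\in\ZZ[\lambda],
\]
where \(M\) runs over the monomials in the \(D_{i,j}\) with pairwise noncrossing diagonals. Up to frozen factors, these are distinct cluster monomials.

Fix \(M\), and expand \(C\) in a triangulation containing the diagonals of \(M\). By Theorem~\ref{thm:proper}, no other summand contributes a term whose exponents in the mutable variables are those of \(M\). Hence \(C_M\in\NN[\lambda]\), and \(C\in\TT\).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:app}

We first show that the minors of \(J\) cannot be avoided.

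\begin{proposition}\label{prop:sharp}
Let \(b_h\) be real and \(\lambda_h>0\). In the \(R_{II}\) case, all Hankel minors have nonnegative coefficients as series in the \(a_h\) and \(c_h\) if and only if \(J\) is totally positive.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. For necessity we use three classical identities. For any series \(G\), we have \(H_n(1/(1-bz-z^2G))=H_{n-1}(G)\). For the moments of Motzkin paths, \(H_n(\mu)=\prod_{k<n}\lambda_k^{n-k}\) and \(H_n(x\cdot\mu)=D_{0,n-1}H_n(\mu)\). The last two give \(D_{0,n-1}\ge0\).

Now let \(1\le i<n\), and set all \(a_h,c_h\) except \(a_i\) equal to zero. With \(F_h\) as in Section~\ref{sec:main},
\[
F_{i-1}=\frac1{1-(b_{i-1}+a_i)z-z^2\,((\lambda_i+a_ix)\cdot F_i)},
\]
so that
\[
H_n(\mu)=H_{n-i}\bigl((\lambda_i+a_ix)\cdot F_i\bigr)\prod_{k<i}\lambda_k^{n-k}.
\]
The coefficient of \(a_i^{n-i}\) is \(D_{i,n-1}\prod_{k<n,\,k\ne i}\lambda_k^{n-k}\). Hence \(D_{i,n-1}\ge0\).
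\end{proof}

Monomial positivity is stable under polynomial changes of variable.

\begin{corollary}\label{cor:poly}
Let \(f(x)\) and \(g(x)\) be polynomials with indeterminate coefficients. Every Hankel minor of the sequence \(\bigl(\LL(gf^k)\bigr)_{k\ge0}\) is a polynomial in these indeterminates with coefficients in \(\TT[[w]]\).
\end{corollary}

\begin{proof}
By \eqref{eq:And}, such a minor is \(\LL^{\otimes n}(\Psi\Delta^2)/n!\), where
\[
\Psi=(ss')(f(x_1),\dots,f(x_n))\prod_ig(x_i)\prod_{i<j}\left(\frac{f(x_j)-f(x_i)}{x_j-x_i}\right)^2
\]
for two Schur polynomials \(s,s'\). The polynomial \(\Psi\) is symmetric and has nonnegative integer coefficients, so Theorem~\ref{thm:main} applies.
\end{proof}

For a Stieltjes continued fraction, \(J\) is a product of two bidiagonal matrices with entries \(1\) and \(\alpha_k\), so its minors lie in \(\NN[\alpha]\). A Thron continued fraction is the case \(\lambda_h=c_h=0\). Thus Corollary~\ref{cor:poly} and the positivity of \eqref{eq:convex} hold coefficientwise for both kinds of fractions. This includes the Eulerian, Bell and Narayana polynomials.

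Next we return to real weights. If they are nonnegative, \(J\) is totally positive, and all \(\mu_n\) are finite, then Theorem~\ref{thm:main} and Stieltjes' theorem show that \((\mu_n)\) is the moment sequence of a positive measure on \([0,\infty)\). Under the convergence condition of \cite{KS}, this measure represents the whole functional of Kim and Song. For an operator approach to quadratics with conjugate nonreal roots, see \cite{DZ}. Below, real and nonreal roots may occur together.

\begin{corollary}
In the \(R_{II}\) case, suppose that the recurrence coefficients are bounded, \(a_h,c_h\ge0\), \(\lambda_h>0\), \(\sup c_h<1/4\), and \(J\) is totally positive. Then there is a positive measure \(\rho\) with compact support in \([0,\infty)\) such that
\[
\mu_{n,r,s}=\int x^nP_r(x)Q_s(x)\,d\rho(x)\qquad(n,r,s\ge0).
\]
\end{corollary}

\begin{proof}
Define \(F_h\) as in Section~\ref{sec:main}, with no bound on the height. It is now a power series. Comparison with the generating function for constant coefficients \cite[Section 7]{KS} shows that it has a positive radius of convergence. Applying Theorem~\ref{thm:main} to the coefficients from height \(h\) on, we obtain \(F_h(z)=\int(1-xz)^{-1}d\rho_h(x)\), where \(\rho_h\) is a positive measure with compact support in \([0,\infty)\). Put \(\rho=\rho_0\).

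Cutting a path at its last visits to the heights \(0,\dots,s-1\) gives
\[
Y_s(z):=\sum_{n\ge0}\mu_{n,0,s}z^n=z^sF_0F_1\cdots F_s,
\]
which is analytic off the positive real axis. Considering the last step of a path gives
\[
(c_{s+1}x^2+a_{s+1}x+\lambda_{s+1})\cdot Y_{s+1}=(x-b_s)\cdot Y_s-Y_{s-1},\qquad Y_{-1}=0.
\]
By induction and \eqref{eq:R2}, we get \(d_s\cdot Y_s=P_s\cdot Y_0\).

Since \(d_s>0\) on \([0,\infty)\), the sequence \(\epsilon_n=\mu_{n,0,s}-\int x^nQ_s\,d\rho\) is well defined, and \(d_s\cdot\epsilon=0\). Hence \(\epsilon(z)\) is a rational function that vanishes at infinity and whose poles are reciprocals of zeros of \(d_s\). None of these points is positive, while \(\epsilon(z)\) is analytic off the positive axis. Therefore \(\epsilon=0\), which is the case \(r=0\). Finally, considering the first step of a path shows that both sides of the asserted identity satisfy the same recurrence in \(r\).
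\end{proof}

\begin{remark}\label{rem:production}
The production matrix in the \(R_{II}\) case consists of the dual coefficients defined by \(xP_r=\sum_s\tau_{1,r,s}P_s\). If all \(c_h=0\), it is the product of the inverse of a bidiagonal matrix and \(J\), and the method of \cite{PSZ} gives the positivity of the Hankel minors. This fails as soon as one backward step is present. If \(c_2\) is the only nonzero \(a_h\) or \(c_h\), then \eqref{eq:R2} gives
\[
\tau_{1,1,1}\tau_{1,2,2}-\tau_{1,1,2}\tau_{1,2,1}=\frac{D_{1,2}-c_2\lambda_1}{1-c_2}.
\]
This can be negative when \(J\) is totally positive and \(0<c_2<1/4\).
\end{remark}

\begin{remark}\label{rem:SS}
Let \(w=0\), and truncate \(J\) to the \(N\times N\) matrix given by \eqref{eq:param}. Let \(\theta_1,\dots,\theta_N\) be its eigenvalues. For \(n=N\), we have \(M_\nu=H_N(\mu)\,m_\nu(\theta)\), and \(H_N(\mu)\) is a monomial in \(\alpha\). So Theorem~\ref{thm:main} gives \(m_\nu(\theta)\in\NN[\alpha]\).

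On the other hand, \(\det(1+yJ)\) is the independence polynomial of the path with vertex weights \(\alpha_1,\dots,\alpha_{2N}\), and
\[
\prod_j\det(1+y_jJ)=\sum_\nu m_\nu(\theta)\,e_\nu(y).
\]
The coefficient of \(\prod_i\alpha_i^{k_i}/k_i!\) on the left is the chromatic symmetric function of the graph obtained from the path by replacing its \(i\)th vertex with a clique of size \(k_i\) \cite{St}. We recover the \(e\)-positivity of these functions, which is a case of Hikita's theorem \cite{Hi}.
\end{remark}

Our proof expresses coefficients through broken lines, and it does not describe them in terms of lattice paths. We close with the following question.

\begin{problem}
Find families of skip-free paths that are counted by the coefficients in Theorem~\ref{thm:main}. Does monomial positivity also hold for the branched continued fractions of \cite{PSZ}?
\end{problem}

\end{document}
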